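\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Short character sums with polynomial arguments]{Short Character Sums with Polynomial Arguments Modulo Almost All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a squarefree integer polynomial of any positive degree, and let $0<\eta<\e<1$. We show unconditionally that all primes $p$ outside a power-saving exceptional set satisfy
$$\Big|\sum_{N<n\le N+L}\chi(f(n))\Big|\le (1-p^{-\eta})L$$
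for every non-principal character $\chi$ modulo $p$, every $N$ and every $L\ge p^{\e}$. For general $f$, the P\'olya-Vinogradov method gives no information when $L<\sqrt p$. It follows that for almost all $p$ the curve $y^2=f(x)$ has a point modulo $p$ with $x$ in each interval of length $p^{\e}$, and that each such interval yields generators of $(\mb F_p[X]/(f))^{\times}$. We do not obtain the bound $o(L)$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\chi$ be a non-principal character modulo a large prime $p$, and let $f\in\mb Z[X]$ be a fixed squarefree polynomial of positive degree. One expects that the sum
\begin{equation}\label{SUM}
\sum_{N<n\le N+L}\chi(f(n))
\end{equation}
is $o(L)$, uniformly in $N$, as soon as $L\ge p^{\e}$.

The best understood case is $f(X)=X$ and $N=0$. Fromm and Goldmakher \cite{FrGo}, Mangerel \cite{Man}, and Granville and Mangerel \cite{GrMa} showed that here the problem is closely tied to that of improving the P\'olya-Vinogradov inequality. The zero-free half-plane for Dirichlet $L$-functions announced in \cite{OAI} settles both problems, by standard arguments. All of this work treats \eqref{SUM} as the mean value of a multiplicative function. That description is lost when the interval is moved far from the origin, and also when $f$ is not linear.

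For linear $f$ and arbitrary $N$, Burgess \cite{Bur1} obtained cancellation for $L\ge p^{1/4+\e}$. His argument does not apply to a general polynomial. In that case, completion and Weil's theorem bound \eqref{SUM} by $O(\sqrt p\log p)$, and a refinement \cite{FKM} gives cancellation when $L/\sqrt p\to\infty$. For shorter intervals it is already difficult to show that $\chi(f(n))$ is not constant. Burgess \cite{Bur2} did this for $L\ge p^{1/4+\e}$, with a bound slightly smaller than $L$, when $\chi$ has fixed order and $f$ splits into linear factors over $\mb Q$. The related square-root barrier for cliques in Paley graphs has recently been lowered to $p^{2/5}$ \cite{Pal}.

One can go further by averaging over $p$, an idea that goes back to Linnik \cite{Lin}. Konyagin and Shparlinski \cite{KoSh} found quadratic non-residues in a very short interval for almost all $p$. Munsch, Shparlinski, Sun and Xiao \cite{MSSX} proved that residues and non-residues are equidistributed there, and noted that their approach can be used for polynomial arguments. In these results, however, the interval is chosen before the prime. They do not control the worst interval modulo any $p$.

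In this paper we reach the length $p^{\e}$ for every polynomial $f$, with one exceptional set of primes serving for all intervals and all characters. It is natural to work in slightly greater generality. By a \emph{character modulo $(p,f)$} we mean a character of $(\mb F_p[X]/(f))^\times$, extended by zero to the non-units.

\begin{thm}\label{MAIN}
Let $f\in\mb Z[X]$ be non-constant and without repeated roots, and let $0<\eta<\e<1$. Then all but $O_{f,\e,\eta}(P^{1-\e+\eta})$ primes $p\le P$ have the following property. For every non-principal character $\psi$ modulo $(p,f)$, and all integers $N$ and $L\ge p^{\e}$,
\begin{equation}\label{BOUND}
\Big|\sum_{N<n\le N+L}\psi(n-X)\Big|\le(1-p^{-\eta})L.
\end{equation}
In particular, the same bound holds for \eqref{SUM}, for every non-principal character $\chi$ modulo $p$.
\end{thm}

There is no restriction on the degree or the Galois group of $f$, or on the order of the character. No zero-free half-plane is used in the proof.

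In the three corollaries below, $f$, $\e$ and $\eta$ are as in Theorem \ref{MAIN}, and ``almost all'' allows $O(P^{1-\e+\eta})$ exceptions up to $P$. The first concerns the analogue, for polynomial values, of Vinogradov's problem on gaps between quadratic non-residues.

\begin{cor}\label{SIGNS}
For almost all primes $p$, the Legendre symbol $\big(\frac{f(n)}{p}\big)$ takes each of the values $1$ and $-1$ at least $\frac13p^{-\eta}L$ times on every interval of $L\ge p^{\e}$ integers. Thus every such interval contains the $x$-coordinate of a point of $y^2=f(x)$ modulo $p$.
\end{cor}

The second concerns generators of finite fields of the form $n-\alpha$. These were studied by Davenport \cite{Dav}, and Weil's theorem again requires $n$ to range over more than $\sqrt p$ values (see \cite{DaLe}).

\begin{cor}\label{GEN}
For almost all primes $p$, and every interval $I$ of at least $p^{\e}$ integers, the units among the elements $n-X$ with $n\in I$ generate $(\mb F_p[X]/(f))^\times$. In particular, if $\alpha\in\overline{\mb F}_p$ is a root of $f$, then the non-zero elements $n-\alpha$ with $n\in I$ generate $\mb F_p(\alpha)^\times$.
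\end{cor}

\begin{cor}\label{MIXED}
Fix $r\ge1$. For almost all primes $p$, the bound \eqref{BOUND} holds with $\psi(n-X)$ replaced by $\psi(n-X)e^{2\pi iQ(n)}$, for every $Q\in\mb R[X]$ of degree at most $r$.
\end{cor}

We deduce Theorem \ref{MAIN} from a bound for the total number of intervals on which some character is nearly constant.

\begin{thm}\label{COUNT}
Let $f$ be as above and let $\e,\eta,\kappa\in(0,1)$. Put $H=\lfloor P^{\e}\rfloor$. For a prime $p$, let $\mc B_p$ be the set of $x\in\mb F_p$ such that
$$\Big|\sum_{1\le n\le H}\psi(x+n-X)\Big|\ge(1-P^{-\eta})H$$
for at least one non-principal character $\psi$ modulo $(p,f)$. If $P$ is large enough, then
$$\sum_{P<p\le2P}|\mc B_p|\le P^{1+\kappa}.$$
\end{thm}

Weil's theorem and the method of moments show that a single character contributes $O(\sqrt p)$ elements to $\mc B_p$. On average over $p$, Theorem \ref{COUNT} replaces $\sqrt p$ by $p^{o(1)}$, and does so for all characters together.

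\begin{rem}
These results fall short of the expected truth in two ways. They allow exceptional primes, and the saving in \eqref{BOUND} is too small to give $o(L)$. We explain both limitations in Section \ref{OBS}.
\end{rem}

\subsection{Strategy of Proof}
Suppose for simplicity that $f$ is monic and irreducible, with a root $-\omega$, and suppose that Theorem \ref{COUNT} fails. The sets $\mc B_p$ for different primes are unrelated, so the first task is to compare them. We choose a random monic polynomial $F$ of fixed degree, with a root $\theta$. With high probability, $F$ has a root in $-\mc B_p$ for at least $P^{\kappa/2}$ primes $p$. Each of these primes gives a character on the integers of $\mb Q(\omega,\theta)$, and all of these characters are nearly constant on the \emph{same} elements $\omega+h-\theta$, where $h$ runs over $H$ consecutive integers.

These elements are far too sparse for the large sieve, so we next look for multiplicative relations among them. Fix a small $\gamma>0$. We choose $F$ so that, for many primes $\ell\asymp H$, some $\omega+h-\theta$ has norm equal to $\ell$ times an $H^{\gamma}$-smooth number. If $\theta$ were a rational integer, this would require very smooth values of $f$, which are not known to exist in the necessary quantity. For algebraic $\theta$, the relative norm is $F(\omega+h)$, which is \emph{linear} in the coefficients of $F$. We therefore only need smooth elements of $\mb Z[\omega]$ in small boxes, and Section 2 provides these by van der Corput's method.

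Finally, we multiply about $H^{\gamma}$ of the elements together. The smooth part of such a product has so few possible values that it can be fixed, by the pigeonhole principle, at negligible cost. What remains is a rather dense set of algebraic integers on which most of our characters are nearly constant. This contradicts the large sieve (Section 3).

The use of products and the large sieve comes from Linnik \cite{Lin}. Lifting a residue class to an algebraic number, and expressing a prime ideal in terms of smaller ones by a smooth relation, are ideas from the number field sieve and its use for discrete logarithms \cite{LeLe,Gor}.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. An integer is \emph{$z$-smooth} if it is non-zero and has no prime factor larger than $z$. The letter $\sigma$ runs over the complex embeddings of a number field. Implied constants may depend on $f$ and on all fixed parameters, but never on the auxiliary polynomial $F$.

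We shall twice use the following fact. In a number field of degree at most $n$,
\begin{equation}\label{UNITS}
\#\{\text{units }u:\ \big|\log|\sigma u|\big|\le Y\text{ for all }\sigma\}\ll_n(1+Y)^n.
\end{equation}
Indeed, if the logarithmic vectors of two units lie in one cube of side $1$, then their quotient has bounded conjugates, and so is a root of one of $O_n(1)$ integer polynomials.

\section{Smooth Values of Polynomials at Algebraic Arguments}

Fix an integer $a\ge1$ and algebraic integers $\omega_1,\dots,\omega_s$, no two of which are conjugate. Let $d_i$ be the degree of $\omega_i$, and put
$$A_i=\mb Z[\omega_i],\qquad E_i=\mb Q(\omega_i),\qquad d=d_1+\dots+d_s,\qquad k=d+1.$$
For a large integer $H$, let $\mc H=\{an:H<n\le2H\}$. Let $\mc F(T)$ be the set of monic $F\in\mb Z[X]$ of degree $k$ whose other coefficients lie in $[T,2T]$.

Fix $0<\gamma<1$. Given $h\in\mc H$ and a prime $\ell\in(H,2H]$, we call $(h,\ell)$ a \emph{relation} for $F$ if all of the numbers
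$$\frac1\ell\Nm_{E_1/\mb Q}F(\omega_1+h),\qquad \Nm_{E_i/\mb Q}F(\omega_i+h)\quad(2\le i\le s)$$
are $H^\gamma$-smooth integers. Let $\mc L(F)$ be the set of primes $\ell$ occurring in relations for $F$. The goal of this section is the following.

\begin{prop}\label{FIELD}
For every $C\ge2$ there is a constant $\tau\ge C$ such that, as $H\to\infty$, a proportion at least $H^{-o(1)}$ of the polynomials $F\in\mc F(H^\tau)$ have both of the following properties:

a) $F$ is irreducible over each $E_i$;

b) $|\mc L(F)|\ge H^{1-\gamma}$.
\end{prop}

We begin with a single algebraic integer $\omega$, of degree $r$. Put $A=\mb Z[\omega]$ and $V=A\otimes\mb R$, and give the algebra $V$ the supremum norm $\|\cdot\|$ in the basis $1,\omega,\dots,\omega^{r-1}$. Let $\Omega=\{v\in V:\|v-1\|\le\rho\}$, where $\rho>0$ is so small that $|\sigma v-1|\le1/2$ on $\Omega$ for all $\sigma$. The usual power series then defines $\log:\Omega\to V$.

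Let $\nu$ be the distribution of $\log v$ for $v$ uniform in $\Omega$. For large $Z$, let $\mu_Z$ be the distribution of $\log(\beta/Z)$ for $\beta$ uniform in $A\cap Z\Omega$. For a measure $\mu$ on $V$ and $t\in V$, write $\hat\mu(t)=\int e(\Tr(tw))\,d\mu(w)$.

\begin{lem}\label{DECAY}
Let $B\ge1$ be an integer, and let $\rho$ be small enough in terms of $\omega$ and $B$. Then there is a $c>0$ such that
$$|\hat\mu_Z(t)|+|\hat\nu(t)|\ll(1+\|t\|)^{-c}\qquad\text{for }\|t\|\le Z^{B+1}.$$
Moreover, $\hat\mu_Z(t)\to\hat\nu(t)$ as $Z\to\infty$, for each fixed $t$.
\end{lem}

\begin{proof}
The density of $\nu$ is smooth on $\log\Omega$ and zero outside it, so one integration by parts gives $\hat\nu(t)\ll(1+\|t\|)^{-1}$. Comparing a sum with an integral gives
$$\hat\mu_Z(t)-\hat\nu(t)\ll(1+\|t\|)/Z.$$
It therefore only remains to bound $\hat\mu_Z(t)$ by a negative power of $Z$ when $Z^{1/2}\le\|t\|\le Z^{B+1}$.

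Choose an integer $2\le j\le B+2$ such that $\Lambda:=\|t\|Z^{-j}$ lies in $[Z^{-3/2},Z^{-1/2}]$. The trace form is non-degenerate and the map $v\mapsto v^j$ is open near $1$. Hence the polynomial $v\mapsto\Tr(tv^j)$, of degree $j$, is non-zero, and it cannot vanish at all points with coordinates in $\{0,\dots,j\}$. By compactness of the sphere $\|t\|=1$, there is a $\lambda\in A$ with
$$\|\lambda\|\le j,\qquad|\Tr(t\lambda^j)|\gg\|t\|,$$
where the constant depends only on $\omega$ and $B$. If $\rho$ is small enough, it follows that $|\Tr(t\lambda^jv^{-j})|\asymp\|t\|$ for all $v\in\Omega$.

Split $A\cap Z\Omega$ into $O(Z^{r-1})$ progressions $\{\beta+n\lambda\}$, each of length $O(Z)$. On each of them, the phase $\phi(n)=\Tr\big(t\log((\beta+n\lambda)/Z)\big)$ satisfies
$$|\phi^{(j)}(n)|=(j-1)!\,\big|\Tr\big(t\lambda^j(\beta+n\lambda)^{-j}\big)\big|\asymp\Lambda.$$
Put $K=2^{j-1}$. Van der Corput's $j$th derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit} states that if $|\phi^{(j)}|\asymp\Lambda$ on an interval of length $O(Z)$, then the sum over that interval satisfies
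$$\sum_ne(\phi(n))\ll Z\Lambda^{1/(2K-2)}+Z^{1-2/K}\Lambda^{-1/(2K-2)}.$$
In our range of $\Lambda$ this is $O(Z^{1-1/(4K)})$. Summing over the progressions gives $\hat\mu_Z(t)\ll Z^{-1/(4K)}$, as required.
\end{proof}

The next lemma finds products of elements of size $Z$ in boxes whose relative width is an arbitrarily large negative power of $Z$.

\begin{lem}\label{SMOOTH}
Let $B\ge1$ be an integer, and fix an integer $m$ that is large enough in terms of $\omega$ and $B$. Let $\mc C\subset V^\times$ be compact. Then, uniformly for $\xi\in\mc C$ and $Z^{m-B}\le R\le Z^m$, the box $\{v:\|v-Z^m\xi\|\le R\}$ contains at least $R^rZ^{-o(1)}$ elements of $A$ whose norms to $\mb Q$ are $O(Z^r)$-smooth.
\end{lem}

\begin{proof}
Take $\rho$ and $c$ from Lemma \ref{DECAY}, and assume that $c(m-1)>r$. Let $W\ge0$ be a non-zero smooth function supported in the unit ball of $V$. Write $W(w)=\int\check W(t)e(\Tr(tw))\,dt$, with $\check W$ rapidly decreasing. For a probability measure $\mu$, a point $y\in V$ and $\delta>0$, put
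$$I(\mu)=\delta^{-r}\int W\Big(\frac{w-y}{\delta}\Big)\,d\mu^{*(m-1)}(w)=\int\check W(\delta t)\,e(-\Tr(ty))\,\hat\mu(t)^{m-1}\,dt.$$
Then
$$I(\mu_Z)-I(\nu)\ll\int_{\|t\|\le Z^{B+1}}\big|\hat\mu_Z(t)^{m-1}-\hat\nu(t)^{m-1}\big|\,dt+\int_{\|t\|>Z^{B+1}}|\check W(\delta t)|\,dt.$$
The first integral tends to $0$ by Lemma \ref{DECAY} and dominated convergence. The second tends to $0$ uniformly for $\delta\gg Z^{-B}$. The density of $\nu^{*(m-1)}$ is bounded below on some ball $\|w\|\le2\delta_0$, so $I(\nu)\gg1$ when $\|y\|,\delta\le\delta_0$. Hence, for large $Z$,
\begin{equation}\label{LOCAL}
\mu_Z^{*(m-1)}\{w:\|w-y\|\le\delta\}\gg\delta^r\qquad(\|y\|\le\delta_0,\ \ Z^{-B}\ll\delta\le\delta_0).
\end{equation}

There are $\gg Z^r$ elements $\beta_0\in A$ of the form $Z\xi\exp(-y)$ with $\|y\|\le\delta_0$. For each of them, apply \eqref{LOCAL} with $\delta$ a small constant multiple of $RZ^{-m}$. This gives $\gg Z^{r(m-1)}\delta^r$ choices of $\beta_1,\dots,\beta_{m-1}\in A\cap Z\Omega$ such that
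$$\beta_0\beta_1\cdots\beta_{m-1}=Z^m\xi\exp(w)\quad\text{with }\|w\|\le\delta.$$
All of these products lie in the given box, and the total number of tuples is $\gg R^r$. Each $\beta_i$ has all of its conjugates of size $\asymp Z$, so its norm is non-zero and $O(Z^r)$.

A given product has $Z^{o(1)}$ ideal divisors in $\mb Q(\omega)$. By \eqref{UNITS}, each ideal has $O(1)$ generators whose conjugates all have size $\asymp Z$. Each product thus arises from at most $Z^{o(1)}$ tuples, and the lemma follows.
\end{proof}

\begin{lem}\label{PROB}
For every $C\ge2$ there is a constant $\tau\ge C$ with the following property. Let $h\in\mc H$, and let $\ell\in(H,2H]$ be a prime modulo which the minimal polynomial of $\omega_1$ has a root. Then $(h,\ell)$ is a relation for a proportion at least $H^{-1-o(1)}$ of the $F\in\mc F(H^\tau)$, uniformly in $h$ and $\ell$.
\end{lem}

\begin{proof}
Put $B=\lceil5d^2/\gamma\rceil$. Choose $m\ge4d^2/\gamma$ so large that Lemma \ref{SMOOTH} applies to every $\omega_i$, and that $\tau:=m\gamma/(2d)$ is at least $C$. Write $T=H^\tau$ and $R=TH^{-d}$.

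The ring $A_1$ has an ideal of index $\ell$. By Minkowski's theorem, this ideal contains some $\pi_1\ne0$ with $\|\pi_1\|\ll H^{1/d_1}$. The norm of $\pi_1$ is a multiple of $\ell$ and is $O(\ell)$, so every conjugate of $\pi_1$ has size $\asymp H^{1/d_1}$. Put $Y_1=H^{1/d_1}$, and put $\pi_i=Y_i=1$ for $i\ge2$.

Since the $\omega_i$ are pairwise non-conjugate, the image of the evaluation map $\mb Z[X]\to\prod_iA_i$ has finite index $D$. Each element of the image comes from exactly one polynomial of degree less than $d$. Let $\mc G$ be the set of $G\in\mb Z[X]$ of degree less than $d$ with $\|G(\omega_i)\|\le R$ for all $i$. Then $|\mc G|\ll R^d$, and for $G\in\mc G$ the coefficients of $G(X-h)$ are $O(RH^{d-1})=O(T/H)$.

Fix a monic $F_0\in\mb Z[X]$ of degree $k$ whose other coefficients lie in $[5T/4,7T/4]$. For $G\in\mc G$, the polynomial $F(X)=F_0(X)+G(X-h)$ lies in $\mc F(T)$ and satisfies
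$$F(\omega_i+h)=F_0(\omega_i+h)+G(\omega_i).$$
Let $c_0>0$ be a small constant, and suppose that the elements $v_i\in A_i$ satisfy
\begin{equation}\label{BOXES}
\Big\|v_i-\frac{F_0(\omega_i+h)}{D\pi_i}\Big\|\le R_i:=\frac{c_0R}{Y_i}\qquad(1\le i\le s).
\end{equation}
The tuple $(D\pi_iv_i)_i$ lies in the image of $\mb Z[X]$, so there is exactly one $G\in\mc G$ for which $F(\omega_i+h)=D\pi_iv_i$ for all $i$. If each $v_i$ has $H^\gamma$-smooth norm, then $(h,\ell)$ is a relation for this $F$.

We now count such $v_i$. As $T\ge H^2$, the term of degree $d$ dominates $F_0(z)$ when $|z|\asymp H$. Hence every conjugate of the centre of the $i$th box in \eqref{BOXES} has size $\asymp TH^d/Y_i$. Define $Z_i$ by $Z_i^m=TH^d/Y_i$. Then
$$H^{\gamma/(2d)}\le Z_i\le H^{3\gamma/(4d)},\qquad R_i=c_0H^{-2d}Z_i^m\ge Z_i^{m-B}.$$
Lemma \ref{SMOOTH} therefore gives at least $R_i^{d_i}H^{-o(1)}$ choices of $v_i$ with $H^\gamma$-smooth norm. Since $\prod_iR_i^{d_i}\gg R^d/H$, each $F_0$ admits at least $R^dH^{-1-o(1)}$ suitable polynomials $G$.

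There are $\gg|\mc F(T)|$ choices of $F_0$, and each $F$ arises from at most $|\mc G|\ll R^d$ pairs $(F_0,G)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FIELD}]
Take $\tau$ from Lemma \ref{PROB}, and put $T=H^\tau$. By the prime ideal theorem, that lemma applies to $\gg H/\log H$ primes $\ell$. So the average number of relations for $F\in\mc F(T)$ is at least $H^{1-o(1)}$.

For fixed $F$, the norm of $F(\omega_1+h)$ is a monic integer polynomial in $h$ of degree $kd_1$. The elements of $\mc H$ are distinct modulo $\ell$, so each $\ell$ occurs in at most $kd_1$ relations. Thus the average of $|\mc L(F)|$ is also at least $H^{1-o(1)}$. Since $|\mc L(F)|\le H$ for every $F$, property b) holds for a proportion at least $H^{-o(1)}$ of $\mc F(T)$.

By a theorem of Gallagher \cite{Gal}, all but $O(T^{k-1/2}\log T)$ monic integer polynomials of degree $k$ and height at most $2T$ have Galois group $S_k$. For such a polynomial, the Galois group over $E_i$ has index at most $d<k$ in $S_k$. It is therefore transitive, since an intransitive subgroup has index at least $k$. So a) fails only for a proportion $O(T^{-1/2}\log T)$, which is negligible.
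\end{proof}

\section{Proof of Theorem \ref{COUNT}}

We may assume that the leading coefficient $a$ of $f$ is positive. Choose one root $\alpha_i$ of each irreducible factor of $f$ over $\mb Q$, and put $\omega_i=-a\alpha_i$. These are algebraic integers, and we use the notation of Section 2 for them. For large $p$ there is an isomorphism
$$\mb F_p[X]/(f)\longrightarrow\prod_{i}A_i/pA_i,\qquad a(n-X)\longmapsto(\omega_i+an)_i.$$
A character modulo $(p,f)$ is thus a product of characters $\psi_i$ of the groups $(A_i/pA_i)^\times$.

Let $\mc B_p'$ be the set of $y\in\mb F_p$ for which there are such characters $\psi_i$, with $\psi_1$ non-principal, and a complex number $c$ with $|c|=1$, satisfying
\begin{equation}\label{NEAR}
\sum_{h\in\mc H}\Big|\prod_i\psi_i(\omega_i+h-y)-c\Big|^2\le2P^{-\eta}H.
\end{equation}
Suppose that $x\in\mc B_p$, and that the corresponding character has $\psi_1$ non-principal. Then $a(H-x)\in\mc B_p'$, because $|z-c|^2\le2-2\,\mathrm{Re}(\bar cz)$ for $|z|\le1$. Since the factors of $f$ may be listed in any order, it is enough to prove that
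\begin{equation}\label{GOAL}
\sum_{P<p\le2P}|\mc B_p'|\ll P^{1+\kappa/2}.
\end{equation}

Set
$$\gamma=\min\Big\{\frac\eta4,\ \frac{\kappa}{100kd}\Big\}.$$
Let $\tau$ be given by Proposition \ref{FIELD} with $C=5/\e$, and put $T=H^\tau$. Thus $P^4\le T\le P^{O(1)}$. The main step is to show that the polynomials from Section 2 meet few of the sets $\mc B_p'$.

\begin{prop}\label{FEW}
Let $P$ be large, and let $F\in\mc F(T)$ have properties a) and b) of Proposition \ref{FIELD}. Then $F$ has a root in $\mc B_p'$ for fewer than $P^{\kappa/2}$ primes $p\in(P,2P]$.
\end{prop}

We shall use the large sieve in the following elementary form.

\begin{lem}\label{SIEVE}
Let $\mc P$ be a non-empty set of primes in $(P,2P]$. For $p\in\mc P$, let $\phi_p:\mb Z^n\to\mb C$ be periodic modulo $p$, with mean zero and $|\phi_p|\le1$. Let $j$ and $M$ be positive integers with $M\ge(2P)^{4j}$. Then the proportion of integer points $v\in[-M,M]^n$ with $|\sum_{p\in\mc P}\phi_p(v)|\ge|\mc P|/2$ is at most
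$$(n+1)\big(4j^2/|\mc P|\big)^j.$$
\end{lem}

\begin{proof}
Expand the average of $|\sum_p\phi_p(v)|^{2j}$ as a sum over $2j$-tuples of primes. There are at most $|\mc P|^jj^{2j}$ tuples in which no prime occurs exactly once, and each contributes at most $1$.

For any other tuple, the summand has a period $q\le(2P)^{2j}$, and it has mean zero by the Chinese remainder theorem. Complete periods cover all but a proportion $nq/(2M+1)$ of the box, so such a tuple contributes at most $n(2P)^{-2j}\le n|\mc P|^{-j}$. The moment is therefore at most $(n+1)|\mc P|^jj^{2j}$, and Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FEW}]
Suppose that there are at least $P^{\kappa/2}$ such primes.

\smallskip
\emph{Step 1: lifting the characters.} By a), each $K_i=E_i[X]/(F)$ is a field. Write $\theta$ for the class of $X$, and $\mc O_i$ for the ring of integers of $K_i$. The order $A_i[\theta]$ has a basis of monomials in $\omega_i$ and $\theta$, all of whose conjugates have size at most $P^{O(1)}$. Consequently both the discriminant of $K_i$ and the index $\Delta_i=[\mc O_i:A_i[\theta]]$ are at most $P^{O(1)}$ in absolute value. Discard the $O(1)$ primes $p>P$ that divide some $\Delta_i$. We are left with a set $\mc P$ of at least $\frac12P^{\kappa/2}$ primes.

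For each $p\in\mc P$, fix a root $y_p\in\mc B_p'$ of $F$, together with characters $\psi_{p,i}$ and a number $c_p$ as in \eqref{NEAR}. Since $p\nmid\Delta_i$, the rule $\theta\mapsto y_p$ defines a surjective ring homomorphism
$$\mc O_i/p\mc O_i=A_i[\theta]/pA_i[\theta]\longrightarrow A_i/pA_i.$$
Composing it with $\psi_{p,i}$ gives a completely multiplicative function $\chi_{p,i}$ on $\mc O_i$, which is periodic modulo $p$. The function $\chi_{p,1}$ has mean zero on $A_1[\theta]$.

Consider the group of $\xi=(\xi_i)\in\prod_iK_i^\times$ that are \emph{prime to $p$}, meaning that each $\xi_i$ is a unit at every prime ideal above $p$. Reduction modulo $p$ makes sense on this group, and $\chi_p(\xi)=\prod_i\chi_{p,i}(\xi_i)$ is a homomorphism from it to the unit circle.

\smallskip
\emph{Step 2: selecting relations.} For $\ell\in\mc L(F)$, choose a relation $(h_\ell,\ell)$ and put
$$g_\ell=(\omega_i+h_\ell-\theta)_i\in\prod_i\mc O_i.$$
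The norm of the $i$th component of $g_\ell$ is $\Nm_{E_i/\mb Q}F(\omega_i+h_\ell)$. So the first component is divisible exactly once by a prime ideal $\mf q_\ell$ of norm $\ell$. Every other prime ideal dividing a component of $g_\ell$ is \emph{small}, by which we mean that it lies above a rational prime at most $H^\gamma$. In particular the $h_\ell$ are distinct. Also, as $2H<P$, each $g_\ell$ is prime to every $p\in\mc P$.

By \eqref{NEAR},
$$\sum_{\ell\in\mc L(F)}\frac1{|\mc P|}\sum_{p\in\mc P}|\chi_p(g_\ell)-c_p|^2\le2P^{-\eta}H.$$
Put $J=\lceil H^\gamma\rceil$. By b), Markov's inequality and the Cauchy-Schwarz inequality, there is a set $\mc L\subseteq\mc L(F)$ with $|\mc L|\ge\frac12H^{1-\gamma}$ such that
$$\frac1{|\mc P|}\sum_{p\in\mc P}|\chi_p(g_\ell)-c_p|\le2P^{-\eta/2}H^{\gamma/2}\le\frac1{4J}\qquad(\ell\in\mc L).$$
The last inequality uses $\gamma\le\eta/4$. For a set $U\subseteq\mc L$ with $|U|=J$, put $g_U=\prod_{\ell\in U}g_\ell$. The triangle inequality gives
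\begin{equation}\label{PRODUCT}
\frac1{|\mc P|}\sum_{p\in\mc P}|\chi_p(g_U)-c_p^J|\le\frac14\qquad\text{for every such }U.
\end{equation}

\smallskip
\emph{Step 3: fixing the smooth part.} Let $n=[K_1:\mb Q]\le kd$. The ideal $\mf a_U=\prod_{\ell\in U}\mf q_\ell$ has norm at most $(2H)^J$. Minkowski's theorem gives a non-zero $\beta_U\in\Delta_1\mf a_U\subseteq A_1[\theta]$ with
\begin{equation}\label{MINK}
|\sigma\beta_U|\le P^{O(1)}(\Nm\mf a_U)^{1/n}\qquad\text{for all }\sigma.
\end{equation}
Then $\beta_U\mc O_1=\mf a_U\mf c_U$, for an integral ideal $\mf c_U$ of norm at most $P^{O(1)}$. Define
$$u_U=(\beta_U,1,\dots,1)\,g_U^{-1}\in\prod_iK_i^\times.$$
We claim that $u_U$ takes only $e^{O(J)}$ values as $U$ varies.

The ideals $\mf q_\ell$ cancel in $u_U$. So the fractional ideals generated by its components are determined by $\mf c_U$, and by the exponents of the small prime ideals in $g_U$. There are $P^{O(1)}$ choices for $\mf c_U$. There are $O(J/\log J)$ small prime ideals, and each has exponent $O(J\log P)$ in $g_U$. As $J$ is of the order of a fixed power of $P$, the number of possibilities for these fractional ideals is at most
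$$P^{O(1)}(J\log P)^{O(J/\log J)}=e^{O(J)}.$$
Next, $\beta_U$ and the components of $g_U$ are non-zero algebraic integers of bounded degree, with conjugates of size at most $P^{O(J)}$. Their conjugates therefore also have size at least $P^{-O(J)}$, and the components of $u_U$ obey the same two bounds. By \eqref{UNITS}, each choice of the fractional ideals leaves only $(J\log P)^{O(1)}$ values of $u_U$. This proves the claim.

It follows that there is an element $u$, and a family $\mc U$ of sets $U$ with $u_U=u$, such that
\begin{equation}\label{LOWER}
|\mc U|\ge e^{-O(J)}\binom{|\mc L|}{J}\ge e^{-O(J)}\Big(\frac{|\mc L|}J\Big)^J\ge H^{(1-3\gamma)J}.
\end{equation}
The elements $\beta_U$ with $U\in\mc U$ are distinct. Indeed, $\beta_U$ and $u$ determine $g_U$, and the norm of the first component of $g_U$ determines $U$.

\smallskip
\emph{Step 4: applying the large sieve.} Fix $U_0\in\mc U$. The element $u$ is prime to every $p\in\mc P$, apart from the $O(1)$ primes that divide $\Nm\mf c_{U_0}$. For these exceptional primes put $\phi_p=0$. For the others put $\phi_p=\overline{\chi_p(u)c_p^J}\,\chi_{p,1}$, so that
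$$\phi_p(\beta_U)=\overline{c_p^J}\,\chi_p(g_U)\qquad(U\in\mc U).$$
By \eqref{PRODUCT},
$$\Big|\sum_{p\in\mc P}\phi_p(\beta_U)\Big|\ge\tfrac34|\mc P|-O(1)\ge\tfrac12|\mc P|\qquad(U\in\mc U).$$

Identify $A_1[\theta]$ with $\mb Z^n$ by its monomial basis. The matrix of conjugates of this basis has entries of size at most $P^{O(1)}$, and determinant of absolute value at least $1$. By \eqref{MINK} and Cramer's rule, all of the $\beta_U$ lie in $[-M,M]^n$, for an integer $M$ with
$$H^{J/n}\le M\le P^{O(1)}(2H)^{J/n}.$$
Take $j=\lfloor\e J/(5n)\rfloor$. For large $P$ we have
$$(2P)^{4j}\le H^{J/n}\le M,\qquad j\ge\frac{\e J}{6n},\qquad\frac{4j^2}{|\mc P|}\le32H^{2\gamma}P^{-\kappa/2}\le P^{-\kappa/4}.$$
Lemma \ref{SIEVE} now gives
$$|\mc U|\le(n+1)(2M+1)^nP^{-\kappa j/4}\le e^{O(J)}H^{(1-\kappa/(24n))J}.$$
Since $3\gamma\le3\kappa/(100n)<\kappa/(24n)$, this contradicts \eqref{LOWER} when $P$ is large.
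\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNT}]
Let $\rho_p$ be the probability that a uniformly random monic polynomial of degree $k$ over $\mb F_p$ has a root in $\mc B_p'$. As $k\ge2$, its values at two distinct points are independent and uniform. Hence
$$\rho_p\ge\frac{|\mc B_p'|}p-\frac{|\mc B_p'|^2}{2p^2}\ge\frac{|\mc B_p'|}{2p}.$$
Put $S=\sum_{P<p\le2P}\rho_p$, and let $Y(F)$ be the number of primes $p\in(P,2P]$ for which $F$ has a root in $\mc B_p'$. For distinct primes $p,p'$ in this range, the reduction of a random $F\in\mc F(T)$ modulo $pp'$ is within $O(P^2/T)$ of uniform in total variation. Therefore
$$\frac1{|\mc F(T)|}\sum_{F\in\mc F(T)}(Y(F)-S)^2\le S+O(P^4/T)=S+O(1).$$
Suppose that $S\ge2P^{\kappa/2}$. By Chebyshev's inequality, the proportion of $F$ with $Y(F)<P^{\kappa/2}$ is then $O(P^{-\kappa/2})$. But Propositions \ref{FIELD} and \ref{FEW} show that this proportion is at least $P^{-o(1)}$. So $S<2P^{\kappa/2}$, and $\sum_p|\mc B_p'|\le4PS\le8P^{1+\kappa/2}$. This is \eqref{GOAL}.
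\end{proof}

\section{Proof of Theorem \ref{MAIN} and its Corollaries}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose that \eqref{BOUND} fails for a prime $p\in(P,2P]$, where $P$ is large. Then there is a $c$ with $|c|=1$ such that the non-negative numbers
$$b(n)=1-\mathrm{Re}\big(\bar c\,\psi(n-X)\big)$$
have average at most $P^{-\eta}$ on an interval of $L\ge P^{\e}$ integers. After subdividing the interval, we may assume that $\lfloor P^{\e}\rfloor\le L\le2P^{\e}<p$.

Put $H=\lfloor P^{\e/2}\rfloor$. The interval contains at least $L/2$ blocks of $H$ consecutive integers, and their starting points are distinct modulo $p$. Each $n$ lies in at most $H$ blocks, so the sum of $b(n)$ exceeds $P^{-\eta/2}H$ on at most $P^{-\eta/2}L$ blocks. Hence the set $\mc B_p$ of Theorem \ref{COUNT}, formed with the parameters $\e/2$ and $\eta/2$, has at least $L/3\gg P^{\e}$ elements. By that theorem with $\kappa=\eta$, there are $O(P^{1-\e+\eta})$ such primes in $(P,2P]$. Summing over dyadic ranges proves the first assertion.

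For the second, let $p$ be large. Then $\mb F_p[X]/(f)$ is a product of fields, so its norm map is surjective onto $\mb F_p^\times$. Thus $\psi=\chi\circ\Nm$ is non-principal. It satisfies $\psi(n-X)=\bar\chi(a)\chi(f(n))$, where $a$ is the leading coefficient of $f$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{SIGNS} and \ref{GEN}]
Let $p$ be large and non-exceptional in Theorem \ref{MAIN}, and consider an interval of $L\ge p^{\e}$ integers. The number $n_0$ of $n$ in it with $p\mid f(n)$ satisfies
$$n_0\le(\deg f)(L/p+1)\le\tfrac13p^{-\eta}L.$$
Let $n_+$ and $n_-$ count the two signs of $\big(\frac{f(n)}p\big)$. Then
$$2\min\{n_+,n_-\}+n_0=L-|n_+-n_-|\ge p^{-\eta}L,$$
which gives Corollary \ref{SIGNS}. If the units $n-X$ generated a proper subgroup, then some non-principal $\psi$ would be trivial on all of them. The sum in \eqref{BOUND} would equal $L-n_0$, which is too large. This gives Corollary \ref{GEN}.
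\end{proof}

\begin{proof}[Proof of Corollary \ref{MIXED}]
Fix a positive integer $w$ such that $f^*(X)=\prod_{j=0}^{r+1}f(X+jw)$ has no repeated roots. Put $u(n)=\psi(n-X)e(Q(n))$, and suppose that the sum of $u(n)$ over an interval $I$ of $L\ge p^{\e}$ integers exceeds $(1-p^{-\eta})L$ in absolute value. Then $\sum_{n\in I}|u(n)-c|^2\le2p^{-\eta}L$ for some $c$ with $|c|=1$. Define
$$u^*(n)=\prod_{j=0}^{r+1}u(n+jw)^{e_j},\qquad e_j=(-1)^j\binom{r+1}j,$$
where a negative power denotes a power of the complex conjugate. As $\sum_je_j=0$, the triangle and Cauchy-Schwarz inequalities give
$$\sum_{n\in I}|u^*(n)-1|\ll p^{-\eta/2}L+1.$$
The phase $Q$ cancels in $u^*$. By the Chinese remainder theorem, $u^*(n)=\psi^*(n-X)$ for a character $\psi^*$ modulo $(p,f^*)$, provided that $p$ is large. This character is non-principal because $e_0=1$. So if $p$ is large, it is exceptional in Theorem \ref{MAIN} for the polynomial $f^*$ and the parameters $\e$ and $\eta/3$.
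\end{proof}

\section{Obstructions in Strengthening Theorem \ref{MAIN}}\label{OBS}

We close with an informal account of the two limitations mentioned in the introduction. Both come from Step 3 of the proof of Proposition \ref{FEW}.

The pigeonhole argument there is affordable only when the number $J$ of factors is not much smaller than the number of small prime ideals. In \eqref{PRODUCT} the errors from these $J$ factors are added, so each factor must have an error of order at most $1/J$. If a character merely had a fixed bias $\delta$ on an interval, then a typical product would have bias about $\delta^J$, which Lemma \ref{SIEVE} cannot detect. Smoother relations would improve the saving $p^{-\eta}$, but they would not lead to the bound $o(L)$.

The same step discards all but a proportion $e^{-O(J)}$ of the products. A single quadratic character can be constant on half of them, so it produces no contradiction. The argument needs many characters to be nearly constant on the same elements, and we obtain them from many different primes. This is the source of the exceptional set.

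\end{document}
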